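\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Usup}{\overline{U}}
\newcommand{\Uinf}{\underline{U}}

\begin{document}

\title[A short proof of large deviations for chemical reactions]{Large deviation principle for chemical reactions via a one-step maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gao and Liu showed that a mass-conserving chemical reaction process satisfies a large deviation principle at each single time, by passing from Varadhan's discrete nonlinear semigroup to the Lax--Oleinik semigroup. We give a short, self-contained proof. The discrete solution is touched from below or from above by a smoothed cone, and the vertex of the cone is moved for one time step. The resulting inequality gives the lower bound when the vertex follows a prescribed path, and the upper bound when it moves with the characteristic velocity. The proof uses no comparison principle, semigroup generation theorem, change of measure or law of large numbers. It also dispenses with the assumption that the zero extensions of the reaction rates are locally Lipschitz.
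\end{abstract}

\maketitle

\section{Introduction}

Chemical reactions in a large container follow the reaction rate equation with overwhelming probability, and the large deviation principle measures how unlikely any other outcome is. This paper gives an elementary proof of that principle at a single time, which is the main theorem of \textsc{Gao} and \textsc{Liu} \cite[Theorem 6.3]{GL}.

Consider $N$ species and $M$ reactions in a container of size $1/h$; a reversible reaction counts as two. Reaction $j$ has rate constant $\kappa_j\geq0$ and replaces the molecules $\alpha_j\in\bN^N$ by $\alpha_j+\nu_j\in\bN^N$, where $0\in\bN$. The concentration $X^h(t)\in h\bN^N$ is the Markov chain that jumps from $x$ to $x+h\nu_j$ at rate $\tilde\Phi_j(x)/h$. The mesoscopic law of mass action and its limit are
\begin{equation}\label{lma}
\tilde\Phi_j(x)=\kappa_j\prod_{\ell=1}^N\prod_{i=0}^{\alpha_{j\ell}-1}(x_\ell-ih),
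\qquad
\Phi_j(x)=\kappa_j\prod_{\ell=1}^N x_\ell^{\alpha_{j\ell}}.
\end{equation}
Inequalities between vectors are componentwise. As in \cite{GL}, mass is conserved:
\begin{equation}\label{mass}
\text{there is a vector $m>0$ such that } m\cdot\nu_j=0,\quad j=1,\dots,M.
\end{equation}
Define the Hamiltonian and its convex conjugate by
\begin{equation}\label{HL}
H(p,x)=\sum_{j=1}^M\Phi_j(x)\big(e^{\nu_j\cdot p}-1\big),
\qquad
L(v,x)=\sup_{p\in\bR^N}\big(p\cdot v-H(p,x)\big),
\end{equation}
with $\Phi_j=0$ outside $[0,\infty)^N$. The Lax--Oleinik semigroup acts on $f\in C(\bR^N)$ by
\begin{equation}\label{LO}
u(x,t)=\sup_y\big(f(y)-I(y;x,t)\big),
\qquad
I(y;x,t)=\inf_{\gamma(0)=x,\ \gamma(t)=y}\int_0^tL(\dot\gamma,\gamma)\ud s,
\end{equation}
where the paths $\gamma$ are absolutely continuous. The theorem says that if $X^h(0)\to x_0>0$, then $X^h(t)$ satisfies the large deviation principle with good rate function $I(\cdot\,;x_0,t)$; see Theorem \ref{thm_ldp}. It follows in a few lines once we know that Varadhan's nonlinear semigroup \cite{Var}
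\begin{equation}\label{uh}
u_h(x,t)=h\log\bE^x\big(e^{f(X^h(t))/h}\big)
\end{equation}
converges to $u$.

Our starting point is the observation in \cite{GL} that $u_h$ solves a monotone scheme for the Hamilton--Jacobi equation (HJE) $\partial_tu=H(\nabla u,x)$. The route from $u_h$ to $u$ taken there passes through resolvent problems, Perron's method, barriers, semicontinuous envelopes, a comparison principle, two applications of the Crandall--Liggett theorem, and the representation formula for viscosity solutions. We compare $u_h$ with the action integral directly.

First, we touch the discrete solution with a smoothed cone. If the contact occurs at $x$ with slope $p$ and the vertex moves with velocity $v$, then monotonicity bounds the rate of change of the height of the cone by $p\cdot v-H(p,x)$; see Lemma \ref{lem_step}. This quantity is always at most $L(v,x)$, which gives the lower bound along any path. It equals $L(v,x)$ for $v=\nabla_pH(p,x)$, which produces a path for the upper bound.

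Second, $L$ is evaluated at the contact point, not at the vertex, and $L$ is singular where rates vanish. For the upper bound, lower semicontinuity of the action is enough, and this is needed anyway to see that $I$ is good. For the lower bound, we shrink the path toward $x_0$ and slow it down. Since the rates are monomials, a pointwise inequality then controls $L$ in a whole tube around the new path; see Lemma \ref{lem_scale}.

Beyond basic analysis, the proof uses only the backward equation of a finite Markov chain and the Dunford--Pettis theorem. It does not use the hypothesis of \cite{GL} that the zero extensions of the $\Phi_j$ are locally Lipschitz, which requires every species to be a reactant of every reaction with $\kappa_j>0$. Under that hypothesis, \eqref{HL} and \eqref{LO} are exactly the functions of \cite{GL}. The same argument shows that the backward Euler scheme converges to a viscosity solution in the open orthant; compare \cite[Theorem 4.8]{GL}. Appendix \ref{app} explains two points about these statements. The words ``closed'' and ``compact'' in the large deviation principle must refer to the closed orthant. Also, the continuity of the limit across the boundary, asserted in \cite[Theorem 4.8]{GL}, can fail.

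We now review the closest earlier work; only the proof here is claimed to be new. The HJE approach to large deviations is developed by \textsc{Feng} and \textsc{Kurtz} \cite{FK}, and \cite{KM,GH} apply it to problems with a boundary. It rests on a comparison principle. Probabilistic proofs give the stronger sample path principle under various assumptions; see \cite{SW,DRW,KP,ADE,PR,AAPR}. Among them, \textsc{Agazzi, Andreis, Patterson} and \textsc{Renger} \cite{AAPR} avoid tilting by counting jumps, and they allow initial states approaching the boundary. \textsc{Pardoux} and \textsc{Samegni-Kepgnou} \cite{PS} give a simplified proof on a simplex. Their lower bound uses a flux representation of $L$, three successive approximations of the path, Girsanov's theorem and the law of large numbers, and their upper bound is a separate argument.

Several ideas are borrowed. Shrinking a path toward an interior point appears in \cite{PS}, and the monotonicity and superhomogeneity of the rates are singled out by \textsc{Patterson} and \textsc{Renger} \cite{PR}. Testing a monotone scheme against a penalty function goes back to \textsc{Crandall} and \textsc{Lions} \cite{CL}. Steering by the slope of an inf- or sup-convolution is a form of the extremal shift of \textsc{Krasovskii} and \textsc{Subbotin} \cite{KS}. It is used to build feedback controls in \cite{CLSS} and by \textsc{Ishii} and \textsc{Koike} \cite{IK}, and \textsc{Averboukh} \cite{Av} applies the extremal shift to Markov games. Our contribution is to apply this device to the discrete solution \eqref{uh} itself, where one computation yields both large deviation bounds.

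The paper is organized as follows. Section \ref{sec2} sets up the discrete HJE and proves two lemmas on $L$. Section \ref{sec3} contains the one-step estimate, and Section \ref{sec4} sums it to obtain the thermodynamic limit. The large deviation principle is deduced in Section \ref{sec5}.

\section{Preliminaries: the backward equation in HJE form and the action}\label{sec2}

In this section we reduce the problem to a compact set and collect what we need about $L$. Fix $x_0>0$ and $R>m\cdot x_0$. For $0<h\leq1$ let
\[
D=\{x\geq0:\ m\cdot x\leq R\},\qquad \Omega_h=D\cap h\bN^N.
\]
The set $D$ is compact and convex, and $\Omega_h$ is finite. Constants $C$ depend only on the reactions and on $D$; any further dependence is shown by a subscript.

\subsection{WKB reformulation of the backward equation}
If $x\in\Omega_h$ and $\tilde\Phi_j(x)\neq0$, then $x\geq h\alpha_j$, and so $x+h\nu_j\in\Omega_h$ by \eqref{mass}. Thus the `no reaction' constraint of \cite{GL} holds automatically, and $X^h$ is a Markov chain on $\Omega_h$. Its backward equation for $e^{u_h/h}$ shows that $u_h$ is smooth in $t$ and solves
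\begin{equation}\label{dHJE}
\partial_tu_h=H_hu_h,\qquad
H_hg(x):=\sum_{j=1}^M\tilde\Phi_j(x)\Big(e^{\frac{g(x+h\nu_j)-g(x)}{h}}-1\Big),\quad x\in\Omega_h.
\end{equation}
Terms with $\tilde\Phi_j(x)=0$ are omitted. By \eqref{lma}, $|\tilde\Phi_j-\Phi_j|\leq Ch$ on $\Omega_h$.

\subsection{Two properties of the convex conjugate}
The function $L$ is convex in $v$, and $L\geq0$ because $H(0,x)=0$. Since $H$ is convex in $p$,
\begin{equation}\label{young}
p\cdot v-H(p,x)\leq L(v,x),\quad\text{with equality if } v=\nabla_pH(p,x).
\end{equation}
A path of finite action that starts in $D$ stays in $D$. Indeed, $L(v,x)<\infty$ forces $m\cdot v=0$ (take $p$ parallel to $m$), and it forces $v=0$ when $x\notin[0,\infty)^N$.

Let $d\geq1$ be an upper bound for the degrees of the monomials $\Phi_j$.

\begin{lem}\label{lem_scale}
Let $0<\lambda<1$, and let $x,z\in D$ satisfy $z\geq\lambda x$. Then for all $v\in\bR^N$,
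\[
L(\lambda^dv,z)\leq\lambda^dL(v,x)+C\big(|z-x|+1-\lambda\big).
\]
\end{lem}

\begin{proof}
By \eqref{lma}, the numbers $c_j=\Phi_j(z)-\lambda^d\Phi_j(x)$ satisfy $0\leq c_j\leq C(|z-x|+1-\lambda)$. Since $e^{\nu_j\cdot p}-1\geq-1$, we have $H(p,z)\geq\lambda^dH(p,x)-\sum_jc_j$. Subtract both sides from $\lambda^dp\cdot v$ and take the supremum over $p$.
\end{proof}

The second lemma is Tonelli's classical lower semicontinuity argument.

\begin{lem}\label{lem_lsc}
Let $t_i\to t$. Let $\gamma_i:[0,t_i]\to\bR^N$ be absolutely continuous with $\gamma_i(0)=x_0$, and let $\xi_i:[0,t_i]\to D$ be measurable. Assume
\[
\sup_{[0,t_i]}|\gamma_i-\xi_i|\to0,\qquad\gamma_i(t_i)\to y,\qquad\int_0^{t_i}L(\dot\gamma_i,\xi_i)\ud s\to a<\infty.
\]
Then some path from $x_0$ to $y$ on $[0,t]$ has action at most $a$. In particular, $I(y;x_0,t)\leq a$.
\end{lem}

\begin{proof}
Extend $\gamma_i$ to $[0,t+1]$ by its final value. For each $\rho>0$, \eqref{young} gives $\rho|v|\leq L(v,x)+C_\rho$ for $x\in D$. Hence $\int_E|\dot\gamma_i|\ud s\leq(a+1+C_\rho|E|)/\rho$ for large $i$ and all measurable $E$. So $(\dot\gamma_i)$ is bounded in $L^1$ and uniformly integrable, and by the Dunford--Pettis theorem a subsequence converges weakly in $L^1$. Write its limit as $\dot\gamma$ with $\gamma(0)=x_0$. Then $\gamma_i\to\gamma$ pointwise, so $\gamma=y$ on $[t,t+1]$ and $\xi_i\to\gamma$ on $[0,t)$. For any bounded measurable $p(\cdot)$, weak convergence, dominated convergence and \eqref{young} give
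\[
\int_0^t\big(p\cdot\dot\gamma-H(p,\gamma)\big)\ud s=\lim_i\int_0^{t_i}\big(p\cdot\dot\gamma_i-H(p,\xi_i)\big)\ud s\leq a.
\]
List $\mathbb{Q}^N$ as $q_1=0,q_2,\dots$, and let $p(s)$ be the first of $q_1,\dots,q_k$ that maximizes the left integrand at $s$. That integrand is then nonnegative and increases to $L(\dot\gamma,\gamma)$ as $k\to\infty$. Monotone convergence completes the proof.
\end{proof}

\section{A one-step maximum principle for the monotone scheme}\label{sec3}

In this section we prove the estimate behind both bounds. Let $\tau>0$ be a time step, and let $u^0,\dots,u^n$ be functions on $\Omega_h$ such that
\begin{equation}\label{scheme}
|u^k-u^{k-1}-\tau H_hu^k|\leq\tau h,\qquad k=1,\dots,n.
\end{equation}
Solutions of the backward Euler scheme satisfy \eqref{scheme}. So do the samples $u^k=u_h(\cdot,k\tau)$ on a bounded time interval when $\tau$ is small enough in terms of $h$, because by \eqref{dHJE} the left side is $O(\tau^2)$ for fixed $h$. Since $H_hu^k\leq0$ at a maximum of $u^k$ and $H_hu^k\geq0$ at a minimum,
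\begin{equation}\label{bound}
\|u^k\|_\infty\leq\|u^0\|_\infty+k\tau h.
\end{equation}

For $K\geq1$, the smoothed cone $\phi(z)=\sqrt{1+K^2|z|^2}-1\geq0$ satisfies
\begin{equation}\label{cone}
K|z|-1\leq\phi(z)\leq K|z|,\qquad|\nabla\phi|\leq K,\qquad
\phi(z+w)\leq\phi(z)+\nabla\phi(z)\cdot w+K^2|w|^2.
\end{equation}
For a vertex $y\in\bR^N$, define
\[
\Uinf^k(y)=\min_{x\in\Omega_h}\big(u^k(x)+\phi(x-y)\big),\qquad
\Usup^k(y)=\max_{x\in\Omega_h}\big(u^k(x)-\phi(x-y)\big).
\]
We call a point $x$ that attains the extremum a \emph{contact point}.

\begin{lem}\label{lem_step}
Assume \eqref{scheme}, and let $1\leq k\leq n$ and $y\in\bR^N$.
\begin{enumerate}[(i)]
\item If $x$ is a contact point for $\Uinf^k(y)$, then for every $v\in\bR^N$,
\[
\Uinf^{k-1}(y+\tau v)-\Uinf^k(y)\leq\tau L(v,x)+K^2|\tau v|^2+C_K\tau h.
\]
\item If $x$ is a contact point for $\Usup^k(y)$, then for some $v$ with $|v|\leq C_K$,
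\[
\Usup^{k-1}(y+\tau v)-\Usup^k(y)\geq\tau L(v,x)-C_K\tau(\tau+h).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $p=-\nabla\phi(x-y)$, so that $|p|\leq K$. Whenever $\tilde\Phi_j(x)\neq0$, minimality and \eqref{cone} give
\[
u^k(x+h\nu_j)-u^k(x)\geq\phi(x-y)-\phi(x-y+h\nu_j)\geq h\nu_j\cdot p-K^2h^2|\nu_j|^2.
\]
Inserting this in \eqref{dHJE} yields $H_hu^k(x)\geq H(p,x)-C_Kh$. Therefore, by \eqref{scheme} and \eqref{cone},
\begin{align*}
\Uinf^{k-1}(y+\tau v)&\leq u^{k-1}(x)+\phi(x-y-\tau v)\\
&\leq\Uinf^k(y)+\tau\big(p\cdot v-H(p,x)\big)+K^2|\tau v|^2+C_K\tau h.
\end{align*}
Now use the inequality in \eqref{young}.

(ii) Put $p=\nabla\phi(x-y)$. Maximality gives $u^k(x+h\nu_j)-u^k(x)\leq h\nu_j\cdot p+K^2h^2|\nu_j|^2$, so $H_hu^k(x)\leq H(p,x)+C_Kh$. Therefore
\begin{align*}
\Usup^{k-1}(y+\tau v)&\geq u^{k-1}(x)-\phi(x-y-\tau v)\\
&\geq\Usup^k(y)+\tau\big(p\cdot v-H(p,x)\big)-K^2|\tau v|^2-C_K\tau h.
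\end{align*}
Take $v=\nabla_pH(p,x)$, for which $|v|\leq C_K$, and use the equality in \eqref{young}.
\end{proof}

\section{Thermodynamic limit: convergence to the Lax--Oleinik semigroup}\label{sec4}

We now sum Lemma \ref{lem_step} over the time steps. No relation between $h$ and $\tau$ is required.

\begin{thm}\label{thm_conv}
Assume \eqref{mass}, and let $f\in C(\bR^N)$ and $t\geq0$. Along a sequence $h\to0$, let $\tau$, $n$, $x_0^h\in\Omega_h$ and $u^0,\dots,u^n$ depend on $h$ and satisfy \eqref{scheme}, with
\[
\tau\to0,\qquad n\tau\to t,\qquad x_0^h\to x_0>0,\qquad\max_{\Omega_h}|u^0-f|\to0.
\]
Then $u^n(x_0^h)\to u(x_0,t)$, where $u$ is given by \eqref{LO}.
\end{thm}

\begin{proof}
By \eqref{bound}, all the $|u^k|$ are bounded by a constant $B$ independent of $h$.

Step 1. We prove the upper bound. Let $K\to\infty$ with $h\to0$, so slowly that $C_K(\tau+h)\to0$ and $K|x_0^h-x_0|\to0$. Starting from $y_0=x_0$, choose a contact point $z_k$ for $\Usup^{n-k}(y_k)$ and, if $k<n$, set $y_{k+1}=y_k+\tau v_k$ with $v_k$ from Lemma \ref{lem_step}(ii). Since $\Usup^n(x_0)\geq u^n(x_0^h)-K|x_0^h-x_0|$, summation gives, uniformly in $0\leq k\leq n$,
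\begin{equation}\label{sum}
u^n(x_0^h)+\tau\sum_{i<k}L(v_i,z_i)+\phi(z_k-y_k)\leq u^{n-k}(z_k)+o(1).
\end{equation}
As $L$ and $\phi$ are nonnegative, both $a_h:=\tau\sum_{i<n}L(v_i,z_i)$ and $\phi(z_k-y_k)$ are at most $2B+o(1)$. Hence $\max_k|z_k-y_k|\to0$ by \eqref{cone}. Also $|y_{k+1}-y_k|\leq C_K\tau\to0$.

Pass to a subsequence along which $u^n(x_0^h)$ tends to its upper limit, $a_h\to a$ and $z_n\to y$. Apply Lemma \ref{lem_lsc} to the polygon through the points $y_k$ at times $k\tau$ and to the step function $s\mapsto z_{\lfloor s/\tau\rfloor}$. It gives $I(y;x_0,t)\leq a$. So \eqref{sum} with $k=n$ yields
\[
\limsup u^n(x_0^h)\leq f(y)-a\leq u(x_0,t).
\]

Step 2. We prepare a path for the lower bound. Let $\gamma:[0,t]\to D$ start at $x_0$ and have finite action $A$. Extend it by $\gamma(t)$ to later times, noting that $L(0,\cdot)\leq\sum_j\Phi_j\leq C$ on $D$. Fix $0<\lambda<1$ and set
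\[
\sigma=\lambda^{d-1},\qquad\eta(s)=(1-\lambda)x_0+\lambda\gamma(\sigma s)\in D,\qquad r=(1-\lambda)\min_\ell x_{0,\ell}>0.
\]
If $z\in D$ and $|z-\eta(s)|\leq r$, then $z\geq\lambda\gamma(\sigma s)$ and $|z-\gamma(\sigma s)|\leq C(1-\lambda)$. Since $\dot\eta(s)=\lambda^d\dot\gamma(\sigma s)$, Lemma \ref{lem_scale} gives, for almost every $s$ and all such $z$,
\begin{equation}\label{tube}
L(\dot\eta(s),z)\leq\lambda^dL\big(\dot\gamma(\sigma s),\gamma(\sigma s)\big)+C(1-\lambda).
\end{equation}

Step 3. We move the vertex along $\eta$. This time fix $K\geq1$ with $(2B+1)/K<r$. Put $y_k=\eta(k\tau)$ and $v_k=(y_{k+1}-y_k)/\tau$, and let $z_k$ be a contact point for $\Uinf^{n-k}(y_k)$. Rounding the coordinates of $y_k$ down gives a point of $\Omega_h$ within $\sqrt Nh$ of $y_k$. Comparing $z_k$ with that point and using \eqref{cone}, we get $|z_k-y_k|\leq(2B+1)/K+\sqrt Nh$. So for small $h$ we have $|z_k-\eta(s)|\leq r$ on $[k\tau,(k+1)\tau]$, for all $k\leq n$. By Jensen's inequality and \eqref{tube},
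\[
\tau\sum_{k<n}L(v_k,z_k)\leq\sum_{k<n}\int_{k\tau}^{(k+1)\tau}L(\dot\eta(s),z_k)\ud s\leq A+C(1-\lambda)t+o(1).
\]
Moreover, $\sum_{k<n}|\tau v_k|^2\leq\max_k|y_{k+1}-y_k|\int_0^\infty|\dot\eta|\ud s\to0$. Summing Lemma \ref{lem_step}(i) and using $\Uinf^n(x_0)\leq u^n(x_0^h)+K|x_0^h-x_0|$, we obtain
\[
u^0(z_n)\leq\Uinf^0(y_n)\leq u^n(x_0^h)+A+C(1-\lambda)t+o(1).
\]
Here $|z_n-\gamma(\sigma n\tau)|\leq C(1-\lambda)$. Letting $h\to0$ and then $\lambda\to1$ gives $\liminf u^n(x_0^h)\geq f(\gamma(t))-A$. The supremum of the right side over $\gamma$ is $u(x_0,t)$.
\end{proof}

Only the first part of the next corollary is needed for large deviations.

\begin{cor}\label{cor_semi}
Assume \eqref{mass} and let $f\in C(\bR^N)$.
\begin{enumerate}[(i)]
\item If $x_0^h\in h\bN^N$, $x_0^h\to x_0>0$ and $t_h\to t$, then $u_h(x_0^h,t_h)\to u(x_0,t)$.
\item The function $u$ is continuous on $(0,\infty)^N\times[0,\infty)$, and there it is a viscosity solution of $\partial_tu=H(\nabla u,x)$ with $u(\cdot,0)=f$.
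\end{enumerate}
\end{cor}

\begin{proof}
For (i), apply Theorem \ref{thm_conv} to $u^k=u_h(\cdot,k\tau)$, with $n\tau=t_h$ and with $\tau\leq h$ small enough for \eqref{scheme}.

Since the sequences in (i) are arbitrary, $u$ is continuous and $u_h\to u$ locally uniformly. Let $\varphi$ be smooth and let $u-\varphi$ have a strict local maximum at $(x,t)$, with $x>0$ and $t>0$. The maximum points of $u_h-\varphi$ in a small fixed neighborhood tend to $(x,t)$, and at those points $\partial_t\varphi=H_hu_h\leq H_h\varphi$. In the limit, $\partial_t\varphi\leq H(\nabla\varphi,x)$. At a minimum the inequalities are reversed. This is the usual consistency argument of \cite{BS}.
\end{proof}

\section{Large deviation principle at a single time}\label{sec5}

It remains to pass from exponential moments to probabilities. This step is standard \cite{Bryc}, and we include it for completeness.

\begin{thm}\label{thm_ldp}
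Assume \eqref{mass}. Let $X^h(0)=x_0^h\to x_0>0$ and $t\geq0$. Then $I=I(\cdot\,;x_0,t)$ has compact sublevel sets, contained in $[0,\infty)^N$. For every open set $\mathcal O$ and every closed set $\mathcal C$ in $\bR^N$,
\[
\liminf_{h\to0}h\log\bP\{X^h(t)\in\mathcal O\}\geq-\inf_{\mathcal O}I,\qquad
\limsup_{h\to0}h\log\bP\{X^h(t)\in\mathcal C\}\leq-\inf_{\mathcal C}I.
\]
\end{thm}

\begin{proof}
First, the sublevel sets lie in $D$. They are closed by Lemma \ref{lem_lsc}, applied to nearly minimizing paths with $\xi_i=\gamma_i$.

Second, let $y\in\mathcal O$ and $I(y)<b<\infty$. Choose a ball $B(y,\rho)\subset\mathcal O$ and put $f=-b\min\{1,|\cdot-y|/\rho\}$. Then $\bE e^{f(X^h(t))/h}\leq\bP\{X^h(t)\in\mathcal O\}+e^{-b/h}$, so Corollary \ref{cor_semi}(i) gives
\[
-I(y)\leq u(x_0,t)\leq\max\Big\{\liminf_{h\to0}h\log\bP\{X^h(t)\in\mathcal O\},\,-b\Big\}.
\]
Since $-b<-I(y)$, the lower bound follows.

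Third, we may assume that $\mathcal C$ is nonempty and $\inf_{\mathcal C}I>0$. Let $0<b<\inf_{\mathcal C}I$. Since $\{I\leq b\}$ is compact, there is $\rho>0$ such that $I>b$ within distance $\rho$ of $\mathcal C$. The function $f=-b\min\{1,\dist(\cdot,\mathcal C)/\rho\}$ vanishes on $\mathcal C$ and satisfies $f-I\leq-b$ everywhere. Hence
\[
h\log\bP\{X^h(t)\in\mathcal C\}\leq u_h(x_0^h,t)\to u(x_0,t)\leq-b.
\]
Let $b$ increase to $\inf_{\mathcal C}I$.
\end{proof}

As in \cite{GL}, we recover the mean-field limit with an exponential rate.

\begin{cor}
In the setting of Theorem \ref{thm_ldp}, let $x^*$ solve the reaction rate equation $\dot x=\sum_j\nu_j\Phi_j(x)$ with $x^*(0)=x_0$. Then for every $\eps>0$,
\[
\limsup_{h\to0}h\log\bP\{|X^h(t)-x^*(t)|\geq\eps\}\leq-\inf_{|y-x^*(t)|\geq\eps}I(y)<0.
\]
\end{cor}

\begin{proof}
If the infimum were zero, Lemma \ref{lem_lsc} would give a path of zero action from $x_0$ to a point other than $x^*(t)$. But $L(v,x)=0$ means that $p=0$ is a maximizer in \eqref{HL}, so $v=\nabla_pH(0,x)=\sum_j\nu_j\Phi_j(x)$. The path would therefore be $x^*$.
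\end{proof}

\appendix

\section{The boundary of the orthant}\label{app}

This appendix is not used in the proofs. It shows that our treatment of the boundary in the statements is forced, even under the hypotheses of \cite{GL}. A related failure for birth and death processes is discussed in \cite{KM}.

Consider $2A+B\rightleftharpoons A+2B$ with unit rate constants. Here $\Phi_1=x_1^2x_2$, $\Phi_2=x_1x_2^2$ and $\nu_1=-\nu_2=(-1,1)$. Mass is conserved, and the zero extensions are locally Lipschitz. Let $\Sigma=\{x\geq0:x_1+x_2=1\}$ and $c=(\frac12,\frac12)$. On $\Sigma$ we have $\Phi_j\geq(x_1x_2)^2$ and $\Phi_1+\Phi_2\leq1$. So for positive $x\in\Sigma$ and $|a|\leq1$,
\[
L(a\nu_1,x)\leq\sup_{q\geq0}\big(q-(x_1x_2)^2e^q\big)+1=-2\log(x_1x_2).
\]
For any $x\in\Sigma$, the path $\gamma(s)=(1-s)x+sc$ has $\gamma_1\gamma_2\geq s/4$. This path and its reversal have action at most $2+2\log4<5$. Thus
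\begin{equation}\label{five}
I(c;x,1)\leq5\quad\text{and}\quad I(x;c,1)\leq5\qquad\text{for all }x\in\Sigma.
\end{equation}

\subsection{Closed and compact sets}
Definition 6.1 of \cite{GL} is phrased on the open orthant. It cannot be read in the relative topology of that set. By \eqref{five}, the sublevel set $\{y>0:I(y;c,1)\leq5\}$ is $\Sigma$ without its endpoints, which is not compact.

The upper bound would fail as well. The set $\mathcal C=\{(1,\frac1{2k}):k\geq1\}$ is relatively closed, and $I(\cdot\,;c,1)=\infty$ on it. Let $h=\frac1{2k}$ and $x_0^h=(\frac12,\frac12+h)$. Then $k$ successive firings of reaction $2$ lead to $(1,h)\in\mathcal C$. Their rates are at least $i^2/(4k)$ for $i=k,\dots,1$, and the total jump rate is at most $Ck$. Hence
\[
\bP\{X^h(1)\in\mathcal C\}\geq\frac{e^{-Ck}}{k!}\prod_{i=1}^k\frac{i^2}{4k}\geq e^{-Ck}(4e)^{-k},
\]
so $h\log\bP\{X^h(1)\in\mathcal C\}$ stays bounded below.

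\subsection{Initial states on the boundary}
Let $1/h$ be an integer. The chain started at $x^\circ=(1,0)$ never moves, although $I(c;x^\circ,1)\leq5$. So the hypothesis $x_0>0$, which is also made in \cite[Theorem 6.3]{GL}, cannot be dropped.

Finally, take a compactly supported continuous $f$ with $f(x^\circ)=0$ and $f(c)=6$. The backward Euler scheme with initial data $f$ equals $0$ at $x^\circ$ for all times. By Theorem \ref{thm_conv} and \eqref{five}, its limit at time $1$ is at least $1$ at every positive point of $\Sigma$. The limit is therefore discontinuous at $x^\circ$, contrary to the whole-space statement of \cite[Theorem 4.8]{GL}. This is why Corollary \ref{cor_semi} is stated in the open orthant.

\end{document}
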